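\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Ridge Score Sampling for Weighted Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

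\begin{abstract}
Weighted low rank approximation asks for a rank $k$ matrix $X$ that minimizes $\sum_{i,j}W_{ij}^2(A_{ij}-X_{ij})^2$. The problem is NP-hard already for $k=1$, and a standard way to make it tractable is to assume that the weight matrix $W$ has small rank $r$. Under this assumption, Razenshteyn, Song, and Woodruff \cite{RSW16} gave a $(1+\eps)$-approximation in time $n^{O(k^2r/\eps)}$.

We determine when the parameters can be removed from the exponent of $n$. The answer depends on the ratio $\Delta$ of the largest weight to the smallest nonzero weight.
\begin{itemize}
\item We compute a $(1+\eps)$-approximation of rank at most $k$ in time $(k\log(4r\Delta)/\eps)^{\tilde O(k^3r^2/\eps)}$ times a fixed polynomial in the input length. For polynomially bounded weights, the overhead is $2^{\tilde O(k^3r^2/\eps)}$. Zero weights are allowed, and nothing is assumed about $A$.
\item Under the Exponential Time Hypothesis, a factor of $(\log\Delta)^{\Omega(k)}$ is necessary even for constant factor approximation. With no bound on $\Delta$, the problem is W[1]-hard to approximate.
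\end{itemize}
The algorithm builds on the additive-multiplicative approach to row sampling of Woodruff and Yasuda \cite{WY24a}. It also yields strong coresets for weighted low rank approximation whose size is independent of both dimensions of $A$. We show unconditionally that such coresets need $\Omega(k^{-1}\log\Delta)^k$ rows.
\end{abstract}

\section{Introduction}

\subsection{The weighted low rank approximation problem}

Let $A$ be an $n\times d$ matrix whose entries are not equally reliable, and let $W$ be a nonnegative $n\times d$ matrix that records how much each entry should count. The \emph{weighted low rank approximation problem} is to approach the value
\[
\OPT:=\inf_{\rank(X)\le k}\norm{A-X}_W^2,\qquad\text{where }\norm{Y}_W^2:=\norm{W\circ Y}_F^2=\sum_{i,j}W_{ij}^2Y_{ij}^2
\]
and $\circ$ is the entrywise product. Unit weights give principal component analysis, and weights in $\{0,1\}$ give least squares matrix completion. If the entries carry independent Gaussian noise and $W_{ij}$ is the inverse of its standard deviation, we get maximum likelihood estimation \cite{SJ03}. Weights make the problem much harder: it is NP-hard for $k=1$, and the infimum need not be attained \cite{GG11}.

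We use two parameters of $W$. One is an upper bound $r$ on its rank. The other is its \emph{spread} $\Delta$, the ratio of its largest entry to its smallest nonzero entry. We scale $W$ so that all nonzero weights lie in $[1,\Delta]$. Logarithms are to base $2$.

\subsection{Parameterized algorithms and coresets}

Since $k$ and $r$ are small in the intended applications, one would like an algorithm whose running time is a function of $k,r,\eps$ times a fixed polynomial. A natural route is to shrink the instance by sampling, and to run an expensive algorithm on what remains.

\subsubsection{Strong coresets for weighted low rank approximation}

Write $a_i$ and $w_i$ for the rows of $A$ and $W$, and $\mathcal F_k$ for the set of subspaces of $\R^d$ of dimension at most $k$. For $F\in\mathcal F_k$ and a diagonal matrix $S$, put
\[
f_i(F):=\min_{v\in F}\norm{w_i\circ(a_i-v)}_2^2,\qquad
\cost(F):=\sum_if_i(F),\qquad \cost_S(F):=\sum_iS_{ii}^2f_i(F).
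\]
Then $\OPT=\inf_F\cost(F)$. Given $F$, the best approximation with rows in $F$ is found by least squares.

\begin{Definition}[Strong coreset]\label{def:coreset}
A diagonal matrix $S$ is a \emph{$(1\pm\eps)$ strong coreset} if $\cost_S(F)=(1\pm\eps)\cost(F)$ for all $F\in\mathcal F_k$. Its size is $\nnz(S)$.
\end{Definition}

Note that $\cost_S$ is the cost function of the instance $(SA,W)$, restricted to the rows with $S_{ii}\ne0$. The multipliers go into $A$, so sampling increases neither the rank nor the spread of the weights.

\subsubsection{Prior work}

The closest earlier work is \cite{RSW16}. For $n\times n$ inputs with weights of rank $r$, and under assumptions on bit complexity, it gives a $(1+\eps)$-approximation in time $n^{O(k^2r/\eps)}$. It obtains fixed-parameter algorithms under the much stronger assumption that $W$ has only $r$ distinct columns. It also shows, under a hypothesis on random satisfiability, that time $2^{\Omega(r)}$ is needed.

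Later work obtains better running times by changing the problem. The algorithms of \cite{BWZ19} treat a regularized objective. Those of \cite{MMW21,BRW21} run in polynomial time, but have additive error and output a matrix of rank larger than $k$. The algorithm of \cite{WY24b} achieves relative error in polynomial time, but its output is in general not a low rank matrix. The approximation schemes of \cite{BBB19,MW21,ABH26} for entrywise $\ell_p$ norms, and the coresets of \cite{CMM17,WY24a,LMW26} for subspace approximation, have no entrywise weights. To our knowledge, the bound of \cite{RSW16} has remained the best one for the original problem.

\begin{Question}\label{q:main}
If $W$ has rank $r$, can a $(1+\eps)$-approximation of rank $k$ be computed in time $h(k,r,\eps)$ times a fixed polynomial in the input length?
\end{Question}

\subsection{Our contributions}

We answer Question~\ref{q:main} positively for polynomially bounded weights and well beyond, and negatively for unrestricted weights. Throughout, $B$ denotes the bit length of the rational input.

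\begin{Theorem}[Approximation scheme]\label{thm:alg}
Let $W$ have rank at most $r$ and spread $\Delta$, and let $0<\eps<1/2$. There is a randomized algorithm with running time
\[
\poly(B)\cdot\left(\frac{k\log(4r\Delta)}{\eps}\right)^{O(k^3r^2\log(2kr)/\eps)}
\]
that, if $\OPT>0$, outputs rational $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ such that, with probability at least $0.99$,
\[
\norm{A-UV}_W^2\le(1+\eps)\OPT.
\]
If $\OPT=0$, it reaches any prescribed cost $\zeta\in(0,1)$ with an extra factor $\poly(\log(2/\zeta))$ in the running time.
\end{Theorem}

The second case cannot be avoided, because an infimum of zero need not be attained. The main ingredient is a sampling theorem that works relative to an arbitrary reference solution $L$.

\begin{Theorem}[Additive-multiplicative coresets]\label{thm:coreset}
Let $\eps,\delta\in(0,1/2)$, let $L$ be any matrix of rank at most $k$, and let $\beta=\norm{A-L}_W^2$. There is a random diagonal matrix $S$ with integer entries in $[0,n^2]$ such that, with probability at least $1-\delta$,
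\[
\nnz(S)\le\frac{(k\log(4r\Delta))^{O(kr)}}{\eps^6}\log^2\frac1{\eps\delta},\qquad \norm{S(A-L)}_W^2\le(1+\eps)\beta,
\]
and
\[
\cost_S(F)=(1\pm\eps)\cost(F)\pm\eps\beta\qquad\text{for every }F\in\mathcal F_k.
\]
For rational $A,W,L$, it can be drawn in time $(k\log(4r\Delta))^{O(kr)}$ times a polynomial in their bit length, $1/\eps$, and $\log(1/\delta)$.
\end{Theorem}

\begin{table}[ht]
\centering
\caption{Relative error algorithms for $n\times n$ inputs. Factors polynomial in the input length are omitted.}
\begin{tabular}{llll}
\toprule
 & Weights & Output rank & Running time\\
\midrule
\cite{RSW16} & $r$ distinct columns & $k$ & $2^{\tilde O(k^2r^2/\eps)}$\\
\cite{RSW16} & rank $r$ & $k$ & $n^{O(k^2r/\eps)}$\\
\cite{WY24b} & rank $r$ & unbounded & polynomial\\
This work & rank $r$, $\Delta\le n^{O(1)}$ & $k$ & $2^{\tilde O(k^3r^2/\eps)}$\\
This work & rank $r$, any $\Delta$ & $k$ & $(k\log(4r\Delta)/\eps)^{\tilde O(k^3r^2/\eps)}$\\
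\bottomrule
\end{tabular}
\end{table}

\subsubsection{Lower bounds}

In both theorems $\log\Delta$ is raised to a power that grows with $k$. This is necessary.

\begin{Theorem}[Hardness]\label{thm:hard}
Fix $C\ge1$. Given $A$, $W$, $k$, and $\vartheta>0$, it is W[1]-hard with parameter $k+r$ to distinguish $\OPT\le\vartheta$ from $\OPT>C\vartheta$. Under the Exponential Time Hypothesis (ETH), this cannot be done in time $h(k,r)(\log\Delta)^{o(k)}\poly(B)$ for any computable $h$. Both claims hold even if $A$ has entries in $\{0,1\}$ and $r\le2k+2$.
\end{Theorem}

For randomized algorithms, the same holds under the randomized ETH.

\begin{Theorem}[Coreset lower bound]\label{thm:lb}
For all $k\ge1$ and $\Delta\ge 1$, there is an instance with $r\le k+1$ and spread at most $\Delta$ for which every $(1\pm1/2)$ strong coreset has at least $\frac1{k+1}\big(\frac{\log\Delta}{2k+3}\big)^k$ rows.
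\end{Theorem}

Our upper and lower bounds have the same form, but their exponents do not match; see Section~\ref{sec:open}.

\subsection{Technical overview}

\subsubsection{Pitfalls in prior work}

The method of \cite{RSW16} expresses a good solution as a rational function of $\poly(kr/\eps)$ unknowns and calls a polynomial system solver. The running time is the degree raised to the number of unknowns. Each distinct row or column of $W$ contributes its own denominator, so the degree is polynomial in $n$.

If $W$ is given as a product of nonnegative factors, rounding these factors leaves few distinct rows and columns. This fails once there is cancellation. The matrix $W_{ij}=(i-j)^2$ has rank $3$ and spread below $n^2$, yet every entrywise multiplicative approximation of it has $n$ distinct rows. We therefore reduce the number of rows by sampling.

\subsubsection{Ridge scores}

The idea we take from \cite{WY24a} is to view the objective as a varying matrix of low rank plus a fixed residual, and to let the sample make an additive error proportional to that residual. This allowance is what makes ridge regularization available. In our setting the decomposition is
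\[
W\circ(A-X)=W\circ(L-X)+R,\qquad R:=W\circ(A-L).
\]
The first term has rank at most $2kr$, and $\norm R_F^2=\beta$. Accordingly, we sample row $i$ by an upper bound on its \emph{ridge score}
\[
\sup_{F\in\mathcal F_k}\frac{f_i(F)}{\cost(F)+\beta},
\]
a regularized version of the sensitivity used in \cite{FL11}. An additive-multiplicative embedding of $R$ then makes the union bound over $F$ independent of $d$.

The new difficulty is that each row is projected onto its own subspace $w_i\circ F$. Without weights, ridge scores sum to $O(k)$. With weights, Theorem~\ref{thm:lb} shows that no bound in terms of $k$ and $r$ alone is possible.

\subsubsection{Idea 1: certificates on $k+1$ columns}

We first replace the rows $a_i$ by the rows $l_i$ of $L$. Carath\'eodory's theorem and linear programming duality then show that the cost of any one row is certified by a function
\[
\phi(i)=\abs{\ip c{l_i}}\cdot\min_{j\in J}\gamma_jW_{ij},\qquad\abs J\le k+1,
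\]
which also bounds the cost of every other row from below. The subspace $F$ no longer appears. The second factor is a minimum of $k+1$ linear forms on an $r$-dimensional space.

\subsubsection{Idea 2: a few rows dominate all certificates}

Minima of linear forms also arise in projective clustering. There, small coresets do not exist in general \cite{Har04}, but do exist for bounded integer inputs \cite{EV05,TWZ22}. We adapt the recursive construction of the latter works, with two changes. We need only a bound on the nonzero weights, rather than integrality. We also keep a spanner of the rows of $L$ at every step, so that the size does not depend on the conditioning of $L$ or $A$. Peeling, as in \cite{VX12}, turns the resulting set into a bound on the scores.

\subsubsection{Idea 3: the additive error improves its own reference point}

We do not know a good $L$ to start from, and we do not need one. Applying Theorem~\ref{thm:coreset} to the rows and then to the columns leaves a small instance, on which the method of \cite{RSW16} is fast. Its solution lifts to one of cost about $(1+\eps)\OPT+\eps\beta$, which becomes the next reference point. Starting from $L=0$, the excess cost decays geometrically.

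\subsection{Corollaries}

\begin{Corollary}\label{cor:fpt}
If $\Delta\le(nd)^{O(1)}$, then the algorithm of Theorem~\ref{thm:alg} runs in time $2^{\tilde O(k^3r^2/\eps)}\poly(B)$. If $\log\Delta\le(nd)^{o(1)}$, then it runs in time $h(k,r,\eps)\poly(B)$ for some function $h$.
\end{Corollary}
\begin{proof}
Let $E$ be the exponent in Theorem~\ref{thm:alg}, rounded up. We have $\log(4r\Delta)\le\log(4r)(1+\log\Delta)$, and $x^E\le E!\,e^x$ gives $(1+\log\Delta)^E\le E!\,e\Delta^2$. This proves the first claim. For the second, $(1+\log\Delta)^E\le nd$ once $nd$ exceeds a function of $E$.
\end{proof}

\begin{Corollary}
Every instance has a $(1\pm\eps)$ strong coreset of size $\tilde O(\eps^{-6})(k\log(4r\Delta))^{O(kr)}$.
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{thm:coreset} with accuracy $\eps/2$ to a sequence of references with $\beta\to\OPT$. There are finitely many possible matrices $S$, so one of them works infinitely often. Its error is at most $\frac\eps2(\cost(F)+\OPT)\le\eps\cost(F)$ for every $F$.
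\end{proof}

\subsection{Open directions}\label{sec:open}

The exponent of $\log\Delta$ lies between $k$ and $O(kr)$ for coresets. For running time it lies between $\Omega(k)$ and $\tilde O(k^3r^2/\eps)$.

\begin{Question}
What are the correct exponents? Can the exponent of $\log\Delta$ in the running time be made independent of $\eps$?
\end{Question}

\begin{Question}
Does Theorem~\ref{thm:alg} hold under the weaker assumption that $W\circ W$ has small rank? Does it hold for weighted versions of the $\ell_p$ objectives of \cite{WY24a}?
\end{Question}

\section{Preliminaries}

We write $\norm\cdot$ for the Euclidean norm and $P_H$ for the orthogonal projection onto a subspace $H$. A \emph{sampling matrix} with probabilities $q_i$ is a diagonal matrix whose entries are independent, with $S_{ii}=q_i^{-1/2}$ with probability $q_i$ and $S_{ii}=0$ otherwise.

\subsection{Spanners}

\begin{Lemma}[Barycentric spanners \cite{AK08}]\label{lem:spanner}
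A finite set of vectors spanning an $m$-dimensional space contains $m$ vectors such that every vector in the set is a linear combination of them with coefficients in $[-2,2]$. For rational vectors, such a \emph{spanner} can be found in polynomial time.
\end{Lemma}

Applying this to the columns of $W$, we may write
\begin{equation}\label{eq:factor}
W_{ij}=\ip{x_i}{y_j},\qquad x_i,y_j\in\R^r,\qquad\norm{x_i}\le\sqrt r\Delta,\qquad\norm{y_j}\le2\sqrt r.
\end{equation}
Here $x_i$ lists the entries of $w_i$ in the chosen columns, and $y_j$ lists the coefficients of column $j$, both padded with zeros if necessary.

\subsection{Properties of ridge leverage scores}

We use the matrix Chernoff bound \cite{Tro12} in the following form. Let $Y$ be a sum of independent positive semidefinite $m\times m$ matrices, each of norm at most $1/\kappa$. If $\mathbb EY\preceq I$, then $Y\preceq2I$ except with probability $me^{-\kappa/3}$. If $\mathbb EY=I$, then $Y\succeq I/2$ except with probability $me^{-\kappa/8}$.

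For a matrix $R$ with rows $\rho_1,\dots,\rho_n$ and $\lambda>0$, the \emph{ridge leverage scores} \cite{AM15,CMM17} are
\[
\tau_i^\lambda(R):=\rho_i^\top(R^\top R+\lambda I)^{-1}\rho_i\le\norm{\rho_i}^2/\lambda.
\]
We need one side of the additive-multiplicative embedding of \cite{CMM17}.

\begin{Lemma}\label{lem:ridge}
If $q_i\ge\min\{1,3\ln(n/\delta)\tau_i^\lambda(R)\}$ for all $i$, then with probability at least $1-\delta$,
\[
\norm{SRx}^2\le2\norm{Rx}^2+2\lambda\norm x^2\qquad\text{for all }x.
\]
\end{Lemma}
\begin{proof}
The vectors $z_i=(R^\top R+\lambda I)^{-1/2}\rho_i$ span at most $n$ dimensions, have $\norm{z_i}^2=\tau_i^\lambda(R)$, and satisfy $\sum_iz_iz_i^\top\preceq I$. Apply the matrix Chernoff bound to $\sum_iS_{ii}^2z_iz_i^\top$. Terms with $q_i=1$ are deterministic and can be split into pieces of small norm.
\end{proof}

\subsection{Facts about polynomials}

\begin{Theorem}[Sign patterns \cite{War68,PR93}]\label{thm:signs}
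On $\R^v$, a list of $m$ real polynomials of degree at most $D\ge1$ takes at most $(O(mD))^v$ sign patterns in $\{-,0,+\}^m$.
\end{Theorem}

\begin{Theorem}[Real algebraic algorithms \cite{BPR96}]\label{thm:bpr}
Let $P$ be an integer polynomial in $v$ variables, of degree at most $D\ge2$, with coefficients of at most $b$ bits.
\begin{enumerate}
\item In time $\poly(b)D^{O(v)}$, one can decide whether $P$ is positive somewhere, and if so output a rational point where it is positive.
\item Write the variables as $(c,\theta)$ with $c\in\R$. Each boundary point of $\{c:\exists\theta,\ P(c,\theta)>0\}$ is a root of a nonzero integer polynomial with coefficients of at most $bD^{O(v)}$ bits.
\end{enumerate}
\end{Theorem}

\section{Main sampling theorems}

Fix a matrix $L$ of rank at most $k$, with rows $l_i$. Let $\rho_i$ be the rows of $R=W\circ(A-L)$, and put $\beta_i=\norm{\rho_i}^2$, so that $\beta=\sum_i\beta_i$. For $F\in\mathcal F_k$, define
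\[
g_i(F):=\min_{v\in F}\norm{w_i\circ(l_i-v)}^2,\qquad
H(F):=\spn\{w_i\circ y:\ i\in[n],\ y\in F+\operatorname{rowspan}(L)\}.
\]
The entrywise product is bilinear, so $\dim H(F)\le K:=2kr$. By the triangle inequality,
\begin{equation}\label{eq:fg}
g_i(F)\le2f_i(F)+2\beta_i\qquad\text{and}\qquad f_i(F)\le2g_i(F)+2\beta_i.
\end{equation}
We omit the argument $F$ when it is fixed.

\subsection{Certificates on few columns}

\begin{Definition}
A \emph{certificate} is a function on $[n]$ of the form
\[
\phi(i)=\abs{\ip c{l_i}}\,\psi(i),\qquad\psi(i)=\min_{j\in J}\gamma_jW_{ij},
\]
where $c\in\R^d$, the set $J\subseteq[d]$ has between $1$ and $k+1$ elements, and $\gamma_j>0$.
\end{Definition}

\begin{Lemma}\label{lem:cert}
Let $F\in\mathcal F_k$, and let $z\in[n]$ have $g_z>0$. There is a certificate $\phi$ with $g_z\le K^2\phi(z)^2$, and with $\phi(i)^2\le(k+1)g_i$ for every $i\in[n]$.
\end{Lemma}
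\begin{proof}
The quadratic forms on $H=H(F)$ form a space of dimension at most $K^2$, and $\norm h^2$ is the sum of the forms $h_j^2$. By Carath\'eodory's theorem for cones, there are a set $J_0$ of at most $K^2$ columns and numbers $\omega_j>0$ with
\begin{equation}\label{eq:cara}
\norm h^2=\sum_{j\in J_0}\omega_j^2h_j^2\qquad\text{for all }h\in H.
\end{equation}
Let
\[
\mu:=\min_{v\in F}\max_{j\in J_0}\omega_jW_{zj}\abs{L_{zj}-v_j},
\]
and let $v^*$ attain the minimum. By \eqref{eq:cara}, $g_z\le K^2\mu^2$, so $\mu>0$.

At $v^*$, zero is a convex combination of the gradients on $F$ of the active affine functions. Since $\dim F\le k$, at most $k+1$ of them are needed. Hence there are $J\subseteq J_0$ with $\abs J\le k+1$, signs $s_j$, and numbers $\lambda_j>0$ summing to $1$, such that
\[
s_j\omega_jW_{zj}(L_{zj}-v_j^*)=\mu\quad(j\in J),\qquad\sum_{j\in J}\lambda_js_j\omega_jW_{zj}v_j=0\quad(v\in F).
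\]
Set $c_j=\lambda_js_j\omega_jW_{zj}$ for $j\in J$, which is nonzero, and $c_j=0$ elsewhere. Set $\gamma_j=\omega_j/\abs{c_j}$. Then $c\perp F$ and $\ip c{l_z}=\ip c{l_z-v^*}=\mu$. Also $\gamma_jW_{zj}=1/\lambda_j\ge1$. Thus $\phi(z)\ge\mu$, which gives the first claim.

For any $i$ and $j\in J$ we have $\psi(i)\abs{c_j}\le\omega_jW_{ij}$. So for every $v\in F$,
\[
\phi(i)=\psi(i)\abs{\ip c{l_i-v}}\le\sum_{j\in J}\omega_jW_{ij}\abs{L_{ij}-v_j}\le\sqrt{k+1}\,\norm{w_i\circ(l_i-v)},
\]
where the last step uses Cauchy--Schwarz and \eqref{eq:cara}. Minimizing over $v$ gives the second claim.
\end{proof}

\subsection{A dominating set of rows}

Let $m=k+1$, $\ell=\lceil\log(4r\Delta)\rceil$, and $\Lambda=(km\ell)^{mr}$.

\begin{Lemma}\label{lem:tree}
Every nonempty $P\subseteq[n]$ has a nonempty subset $C$ with $\abs C\le\Lambda$ such that, for every certificate $\phi$ and every $z\in P$,
\[
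\phi(z)\le4k\,3^r\max_{i\in C}\phi(i).
\]
For rational input, $C$ can be found in time $\Lambda$ times a polynomial in the bit length.
\end{Lemma}
\begin{proof}
We use the factorization \eqref{eq:factor}. Let $\theta=1/(4\sqrt r)$. For a list $T$ of row indices, let $d_T(i)$ be the distance from $x_i$ to $\spn\{x_{i'}:i'\in T\}$. The \emph{$T$-level} of $i$ is $0$ if $d_T(i)\le\theta$, and is $s\ge1$ if $2^{s-1}\theta<d_T(i)\le2^s\theta$. No level exceeds $\ell$.

\emph{Construction.} We build a forest. A node consists of a nonempty set $Q\subseteq P$ and lists $T_1,\dots,T_m$, such that for each $a\in[m]$ all members of $Q$ have the same positive $T_a$-level. The roots have empty lists, and their sets are the classes of $P$ at each positive level.

At a node, compute a spanner of $\{l_i:i\in Q\}$ and add its at most $k$ indices to $C$. For each such index $i'$ and each $a\in[m]$, append $i'$ to $T_a$, leaving the other lists as they are, and split $Q$ according to the new $T_a$-level. Each nonempty class of positive level becomes a child. If $C$ is empty at the end, add any element of $P$.

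An appended index had positive level, so the vectors $x_i$ in each list are linearly independent. A list of length $r$ makes all levels zero. Hence the depth is at most $m(r-1)$. There are at most $\ell$ roots, and each node has at most $km\ell$ children. Therefore $\abs C\le2k\ell(km\ell)^{m(r-1)}\le\Lambda$.

\emph{A path that follows $z$.} Fix $\phi$ and $z$, and assume $\phi(z)>0$. List $J$ as $j_1,\dots,j_m$, with repetitions if needed. Since $\psi(z)>0$, we have $W_{zj}\ge1$ for all $j\in J$. In particular $\norm{x_z}\ge1/(2\sqrt r)>\theta$, so $z$ lies in a root. Put
\[
\mu:=\frac{2k\max_{i\in C}\phi(i)}{\abs{\ip c{l_z}}}.
\]
Consider a node whose set contains $z$. Some index $i'$ of its spanner has $\abs{\ip c{l_{i'}}}\ge\abs{\ip c{l_z}}/(2k)$. As $i'\in C$, this gives $\psi(i')\le\mu$, so $\gamma_{j_a}W_{i'j_a}\le\mu$ for some $a$. Append $i'$ to $T_a$. If the new $T_a$-level of $z$ is positive, move to the child containing $z$. Otherwise stop.

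When we stop, we have a list $T_a=(i_1,\dots,i_t)$ with $t\le r$ and $d_{T_a}(z)\le\theta$. Write $j=j_a$ and $\xi=\gamma_jy_j$. Every member of the list satisfies $\abs{\ip{x_{i_s}}\xi}\le\mu$.

\emph{The bound.} Let $e_1,\dots,e_t$ be the unnormalized Gram--Schmidt vectors of $x_{i_1},\dots,x_{i_t}$. The sets along the path are nested. So the rows $i_{s+1},\dots,i_t,z$ all belonged to the node at which $i_s$ was chosen, and they have the same level as $i_s$ with respect to $(i_1,\dots,i_{s-1})$. Their distances to the span of that shorter list are thus at most $2\norm{e_s}$. Consequently their coefficients along $e_s$ lie in $[-2,2]$. It follows that
\[
\abs{\ip{e_s}\xi}\le\mu+2\sum_{s'<s}\abs{\ip{e_{s'}}\xi},
\]
and so $\abs{\ip{e_s}\xi}\le3^{s-1}\mu$ by induction. The component of $x_z$ orthogonal to all the $e_s$ has norm at most $\theta$. Hence
\[
\gamma_jW_{zj}=\ip{x_z}\xi\le2\sum_{s=1}^t3^{s-1}\mu+2\sqrt r\,\theta\gamma_j\le3^r\mu+\frac{\gamma_jW_{zj}}2,
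\]
using $W_{zj}\ge1$. We conclude that $\psi(z)\le2\cdot3^r\mu$, which is the claim.
\end{proof}

\subsection{Bounding the ridge scores}

From now on, $\Gamma$ denotes a quantity of the form $(k\log(4r\Delta))^{O(kr)}$. If $\beta=0$, we read $\beta_i/\beta$ as $0$.

\begin{Lemma}\label{lem:scores}
In time $\Gamma$ times a polynomial in the bit length, one can compute numbers $s_i\ge\beta_i/\beta+1/n$ with $\sum_is_i\le\Gamma\log(2n)$ such that, for all $i$ and all $F\in\mathcal F_k$,
\[
2g_i(F)+2\beta_i\le4s_i\,(\cost(F)+\beta).
\]
In particular, by \eqref{eq:fg}, $4s_i$ bounds the ridge score of row $i$.
\end{Lemma}
\begin{proof}
Let $\alpha=K^2(4k3^r)^2(k+1)$. By Lemmas~\ref{lem:cert} and~\ref{lem:tree}, the set $C$ computed for $P$ satisfies $g_z\le\alpha\max_{i\in C}g_i$ for all $z\in P$ and all $F$.

Start with $P=[n]$, compute this set, remove it, and repeat until no rows are left. This partitions $[n]$ into sets $C_1,C_2,\dots$ of size at most $\Lambda$. A row $z\in C_t$ was present in each of the first $t$ rounds, so $tg_z\le\alpha\sum_ig_i$. By \eqref{eq:fg}, $\sum_ig_i\le2(\cost(F)+\beta)$. Thus we may take
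\[
s_z=\frac\alpha t+\frac{\beta_z}\beta+\frac1n.
\]
These numbers sum to at most $\alpha\Lambda(1+\ln n)+2$.
\end{proof}

\subsection{One round of sampling}

\begin{Theorem}\label{thm:round}
Let $M=C_0k^3r^2\eps^{-6}\log(n/\eps\delta)$ for a large constant $C_0$. Let $q_i$ be the least number in $\{1,1/4,1/16,\dots\}$ that is at least $\min\{1,Ms_i\}$, and let $S$ be the sampling matrix with these probabilities. With probability at least $1-\delta$, we have $\nnz(S)\le\Gamma\eps^{-6}\log^2(n/\eps\delta)$, $\norm{SR}_F^2\le(1+\eps)\beta$, and
\[
\abs{\cost_S(F)-\cost(F)}\le\eps(\cost(F)+\beta)\qquad\text{for all }F\in\mathcal F_k.
\]
\end{Theorem}
\begin{proof}
The size bound follows from a Chernoff bound, since $\sum_iq_i\le4M\sum_is_i$. For the rest, it suffices to prove the error bound with $47\eps$ in place of $\eps$. Write $Z=Z(F)=\cost(F)+\beta$. If $Z=0$, then every $f_i(F)$ vanishes, so we consider only $F$ with $Z>0$.

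\emph{Step 1: removing the tail of the residual.} We split $R$ along its singular vectors, as in \cite{CMM17,FSS20}. Let $\Pi$ be the projection onto the top $\lfloor K/\eps^2\rfloor$ right singular vectors of $R$, or onto its whole row space if that is smaller. Put $\lambda=\eps^2\beta/K$. Then $\norm{R(I-\Pi)}_2^2\le\lambda$. Write $h_i=\Pi\rho_i$ and $t_i=\rho_i-h_i$, and define
\[
\hat f_i(F):=\norm{t_i}^2+\min_{v\in F}\norm{h_i+w_i\circ(l_i-v)}^2.
\]
We have $\hat f_i\le2\beta_i+2g_i$. By Lemma~\ref{lem:scores} and \eqref{eq:fg},
\begin{equation}\label{eq:hatbounds}
\hat f_i\le4s_iZ\qquad\text{and}\qquad\sum_i\hat f_i\le6Z.
\end{equation}

Let $H=H(F)$. For $y=w_i\circ(l_i-v)\in H$,
\[
\Big|\norm{\rho_i+y}^2-\norm{t_i}^2-\norm{h_i+y}^2\Big|=2\abs{\ip{t_i}y}\le\eps^{-1}\norm{P_Ht_i}^2+\eps\norm y^2.
\]
At the minimizer for $f_i$ we have $\norm y^2\le2f_i+2\beta_i$. At the minimizer for $\hat f_i$ we have $\norm y^2\le2\hat f_i+2\beta_i$. Using the minimizer for whichever of the two values is smaller, we get
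\begin{equation}\label{eq:compare}
\abs{f_i-\hat f_i}\le\eps^{-1}\norm{P_Ht_i}^2+2\eps(\hat f_i+\beta_i).
\end{equation}

Suppose $\beta>0$. Since $\tau_i^\lambda(R)\le K\eps^{-2}\beta_i/\beta$, Lemma~\ref{lem:ridge} applies with failure probability $\delta/3$. It gives $\norm{SR(I-\Pi)}_2^2\le4\lambda$. As $P_H$ has rank at most $K$, we obtain, for all $F$ simultaneously,
\begin{equation}\label{eq:tail}
\sum_i\norm{P_Ht_i}^2\le K\lambda=\eps^2\beta,\qquad\sum_iS_{ii}^2\norm{P_Ht_i}^2\le4\eps^2\beta.
\end{equation}
If $\beta=0$, then \eqref{eq:tail} is trivial.

\emph{Step 2: counting cost vectors.} Let $\bar f(F)\in\R^n$ be the vector obtained by rounding each $\hat f_i(F)/Z(F)$ down to a multiple of $\eps/n$. We bound the number of these vectors.

Let $v_1,\dots,v_k$ span $F$. Form a list consisting of
\begin{itemize}
\item a fixed basis of the range of $\Pi$,
\item a fixed basis of $\spn\{w_i\circ l_i:i\in[n]\}$, which has dimension at most $kr$, and
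\item the products $w\circ v_a$, for $a\in[k]$ and $w$ in a fixed basis of the row space of $W$.
\end{itemize}
The list has $D\le2K/\eps^2$ vectors. Let $G$ be its Gram matrix. The vectors $h_i+w_i\circ l_i$ and $w_i\circ v_a$ are combinations of the list with coefficients that do not depend on $F$. Their inner products are therefore fixed linear functions of $G$.

For $E\subseteq[k]$, let $p_{i,E}(G)$ be the Gram determinant of $\{w_i\circ v_a\}_{a\in E}$, with $p_{i,\emptyset}=1$. Let $p^+_{i,E}(G)$ be the Gram determinant after adding $h_i+w_i\circ l_i$. If $p_{i,E}=0$, then $p^+_{i,E}=0$. Otherwise $p^+_{i,E}/p_{i,E}$ is the squared distance from the added vector to the span of the others. Hence, for each integer $u$,
\[
\hat f_i<\frac{u\eps Z}n\quad\Longleftrightarrow\quad
p^+_{i,E}(G)+\Big(\norm{t_i}^2-\frac{u\eps Z}n\Big)p_{i,E}(G)<0\ \text{ for some }E\subseteq[k].
\]
By \eqref{eq:hatbounds}, these inequalities for $1\le u\le6n/\eps$ determine $\bar f(F)$. They involve at most $6n^22^k/\eps$ polynomials of degree at most $k+1$ in the variables $(G,Z)$, of which there are at most $D^2+1$. By Theorem~\ref{thm:signs}, the set $\mathcal N$ of all vectors $\bar f(F)$ satisfies
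\[
\log\abs{\mathcal N}=O\big(k^3r^2\eps^{-4}\log(n/\eps)\big).
\]

\emph{Step 3: concentration.} Let $\xi\in\R^n$ be nonnegative, with $\xi_i\le4s_i$ and $\sum_i\xi_i\le6$. In the sum $\sum_iS_{ii}^2\xi_i$, the terms with $q_i<1$ are at most $4/M$ and have total variance at most $24/M$. The other terms are deterministic. By Bernstein's inequality, the sum is within $\eps$ of $\sum_i\xi_i$ except with probability $2\exp(-\Omega(\eps^2M))$.

By \eqref{eq:hatbounds} and the choice of $M$, with probability at least $1-\delta/3$ this holds for all $\xi\in\mathcal N$, and also for the vectors $(\beta_i/\beta)_i$ and $(1/n)_i$. In particular $\norm{SR}_F^2\le(1+\eps)\beta$ and $\sum_iS_{ii}^2\le2n$. Accounting for the rounding, for every $F$,
\[
\Big|\sum_i(S_{ii}^2-1)\hat f_i\Big|\le\eps Z+\frac{\eps Z}n\sum_i(S_{ii}^2+1)\le4\eps Z.
\]
Thus $\sum_iS_{ii}^2\hat f_i\le10Z$. Now \eqref{eq:compare} and \eqref{eq:tail} give
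\[
\sum_i\abs{f_i-\hat f_i}\le15\eps Z\qquad\text{and}\qquad\sum_iS_{ii}^2\abs{f_i-\hat f_i}\le28\eps Z.
\]
The three errors add up to $47\eps Z$.
\end{proof}

\subsection{Recursive sampling}

We remove the dependence on $n$ by sampling repeatedly, as in \cite{WY24a}.

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Suppose the current instance has $n_t$ rows. Apply Theorem~\ref{thm:round} with $\eps_t=\eps/(16\log n_t)$ and $\delta_t=\delta/(16\log n_t)$. Then multiply both $A$ and $L$ by the sampling matrix, and delete the unsampled rows. At most $O(\Gamma)\eps^{-6}\log^8(n_t/\eps\delta)$ rows remain. This is at most $\sqrt{n_t}$ whenever $n_t\ge n_0$, for some $n_0=(2\Gamma/\eps\delta)^{O(1)}$.

Repeat while $n_t\ge n_0$, and then perform one last round with $\eps/8$ and $\delta/8$. Abort if a size bound fails. The final size is as claimed.

Since $\log n_t$ at least halves each time, the accuracies sum to at most $\eps/4$ and the failure probabilities to at most $\delta/4$. A round with accuracy $\eps_t$ increases $\beta$ by a factor of at most $1+\eps_t$, and increases $\cost(F)+\beta$ by a factor of at most $1+2\eps_t$. So the latter never exceeds twice its initial value, and the errors add up to at most $\eps(\cost(F)+\beta)$. The final residual is at most $e^{\eps/4}\beta\le(1+\eps)\beta$.

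Finally, $q_i\ge1/n_t$ in each round, so the multipliers of that round are integers of size at most $\sqrt{n_t}$. Their product over all rounds is at most $n^2$.
\end{proof}

\section{The approximation scheme}

\subsection{Solving small instances}

The next lemma is a version of the algorithm of \cite{RSW16}, combined with the standard analysis of sampled regression \cite{DMM06}. We include a proof because we must allow singular systems and unattained infima. Let $t=\lceil C_0kr\log(2kr)/\eps\rceil$ and $\nu=(k+1)t+1$.

\begin{Lemma}\label{lem:small}
Consider a rational instance of bit length $B$ with at most $N$ rows and at most $N$ columns, where $N>k$.
\begin{enumerate}
\item For rational $\zeta\in(0,1)$, rational factors $U,V$ of cost at most $(1+\eps)\OPT+\zeta$ can be found in time $\poly(B,\log(2/\zeta))N^{O(\nu)}$.
\item Either $\OPT=0$ or $\OPT\ge2^{-\poly(B)N^{O(\nu)}}$.
\end{enumerate}
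\end{Lemma}
\begin{proof}
Fix a tuple $J=(j_1,\dots,j_t)$ of columns. Introduce $\nu$ real unknowns $\theta=(z_1,\dots,z_t,\omega,\gamma)$, where $z_s\in\R^k$, $\omega\in\R^t$, and $\gamma\in\R$. Define the rows of $U(\theta)$ and the columns of $V(\theta)$ by
\begin{align*}
u_i(\theta)&=\argmin_u\ \norm u^2+\sum_{s=1}^t\omega_s^2W_{ij_s}^2\big(A_{ij_s}-\ip u{z_s}\big)^2,\\
v_j(\theta)&=\argmin_v\ \norm v^2+\gamma^2\sum_iW_{ij}^2\big(A_{ij}-\ip{u_i(\theta)}v\big)^2.
\end{align*}
Let $\Phi_J(\theta)=\norm{A-U(\theta)V(\theta)}_W^2$. Each linear system above is positive definite for all $\theta$. By Cramer's rule, $\Phi_J=P_J/Q_J$ with $Q_J>0$ everywhere. Here $P_J$ and $Q_J$ are integer polynomials of degree $\poly(N)$ with coefficients of $\poly(B,N,t)$ bits, and they can be written down in time $\poly(B)N^{O(\nu)}$. We claim that
\begin{equation}\label{eq:inf}
\OPT\le c^*:=\min_J\inf_\theta\Phi_J(\theta)\le(1+\eps)\OPT.
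\end{equation}

The lower bound is clear. For the upper bound, fix any $V^*\in\R^{k\times d}$, with row space $F$. Let $u_i^*$ be an optimal coefficient vector for row $i$. Its residual $\rho_i^*=w_i\circ(a_i-u_i^*V^*)$ is orthogonal to $w_i\circ F$. Let $H=\sum_iw_i\circ F$, which has dimension $K'\le kr$. If $K'=0$, then $\cost(F)=\norm A_W^2=\Phi_J(0)$, so assume $K'\ge1$.

Draw $j_1,\dots,j_t$ independently with probabilities $\pi_j=\norm{P_He_j}^2/K'$, where $e_j$ is the $j$th standard basis vector. Put $\omega_s^2=1/(t\pi_{j_s})$ and $\Sigma=\sum_s\omega_s^2e_{j_s}e_{j_s}^\top$. By the matrix Chernoff bound, with probability at least $2/3$ we have $h^\top\Sigma h\ge\norm h^2/2$ for all $h\in H$. For any fixed $\rho$, the vector $P_H\Sigma\rho$ has mean $P_H\rho$ and total variance at most $K'\norm\rho^2/t$. So by Markov's inequality, with probability at least $2/3$,
\[
\sum_i\norm{P_H(\Sigma-I)\rho_i^*}^2\le\frac{3K'}t\cost(F).
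\]
Fix an outcome for which both events hold, and let $z_s$ be column $j_s$ of $V^*$.

Let $u_i^\circ$ be the minimizer of least norm of the problem defining $u_i(\theta)$, with the term $\norm u^2$ dropped. Put $h=w_i\circ((u_i^\circ-u_i^*)V^*)\in H$. The normal equations give $h^\top\Sigma(\rho_i^*-h)=0$, and $h\perp\rho_i^*$. Hence
\[
\tfrac12\norm h^2\le h^\top\Sigma h=h^\top(\Sigma-I)\rho_i^*\le\norm h\,\norm{P_H(\Sigma-I)\rho_i^*}.
\]
The cost of row $i$ under $u_i^\circ$ is $\norm{\rho_i^*}^2+\norm h^2$. Summing over $i$,
\[
\norm{A-U^\circ V^*}_W^2\le(1+12K'/t)\cost(F)\le(1+\eps)\cost(F).
\]
If we multiply $\omega$ by a factor tending to infinity, then $U(\theta)\to U^\circ$. Moreover, the definition of $V(\theta)$ gives $\Phi_J(\theta)\le\norm{A-U(\theta)V^*}_W^2+\norm{V^*}_F^2/\gamma^2$. Letting $\gamma\to\infty$ shows that $c^*\le(1+\eps)\cost(F)$. As $F$ was arbitrary, \eqref{eq:inf} follows.

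For part 1, try all of the at most $N^t$ tuples $J$. For each, run a binary search on $c\in[0,\norm A_W^2+1]$, applying Theorem~\ref{thm:bpr}(1) to $cQ_J-P_J$. This finds $J$ and a rational $\theta$ with $\Phi_J(\theta)\le c^*+\zeta$.

For part 2, $c^*$ is a boundary point of $\{c:\exists\theta,\ cQ_J(\theta)-P_J(\theta)>0\}$ for some $J$. By Theorem~\ref{thm:bpr}(2) and Cauchy's root bound, it is zero or at least $2^{-\poly(B)N^{O(\nu)}}$. Now use \eqref{eq:inf}.
\end{proof}

\subsection{Improving a solution}

Let $N>k$ be at least the size bound of Theorem~\ref{thm:coreset} for $\delta=1/4$. We may take $N=\Gamma\eps^{-O(1)}$, and then $N^{O(\nu)}$ is the second factor in the running time of Theorem~\ref{thm:alg}.

\begin{Lemma}\label{lem:improve}
Given a rational $L$ of rank at most $k$ and cost $\beta$, and $\zeta\in(0,1)$, one can compute rational $U,V$ such that, with probability at least $1/2$,
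\[
\norm{A-UV}_W^2\le(1+\eps)\OPT+\eps\beta+\zeta.
\]
The output has bit length $\poly(B,\log(2/\zeta))N^{O(\nu)}$, whatever $L$ is. The running time is polynomial in this bound and in the bit length of $L$.
\end{Lemma}
\begin{proof}
Apply Theorem~\ref{thm:coreset} to the rows, with reference $L$, to obtain an instance $\mathcal I_1$. Apply it again to the transpose of $\mathcal I_1$, with the sampled and rescaled $L$ as reference, to obtain an instance $\mathcal I_2$. Return $U=0$ and $V=0$ if either sample is too large. With probability at least $1/2$, both applications succeed. Then $\mathcal I_2$ has at most $N$ rows and columns, the reference for $\mathcal I_1$ has cost at most $2\beta$, and the optimal values satisfy
\[
\OPT_1\le(1+\eps)\OPT+\eps\beta,\qquad\OPT_2\le(1+\eps)\OPT_1+2\eps\beta.
\]

Lemma~\ref{lem:small} gives a left factor $U_2$ for $\mathcal I_2$ of cost $c_2\le(1+\eps)\OPT_2+\zeta$. The instances $\mathcal I_1$ and $\mathcal I_2$ have the same rows. So we can compute by least squares the best right factor $V$ for $U_2$ in $\mathcal I_1$. The guarantee of the column sample, applied to the column space of $U_2$, shows that its cost is
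\[
c_1\le(c_2+2\eps\beta)/(1-\eps).
\]
Next, compute the best left factor $U$ for $V$ in the original instance. The guarantee of the row sample, applied to the row space of $V$, shows that
\[
\norm{A-UV}_W^2\le(c_1+\eps\beta)/(1-\eps)\le(1+O(\eps))(\OPT+\zeta)+O(\eps)\beta.
\]
Rescaling $\eps$ and $\zeta$ by constants gives the stated bound.

The entries of $\mathcal I_1$ and $\mathcal I_2$ are entries of $A$ multiplied by integers of size at most $n^2d^2$. The factors $U_2$, $V$, and $U$ are computed from these instances and from $A$ and $W$ alone. Their bit length is therefore bounded independently of $L$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Assume $\eps\le1/4$ and fix $\zeta\in(0,1)$. Start with $L=0$. Apply Lemma~\ref{lem:improve} repeatedly, replacing $L$ by $UV$ whenever this lowers the cost. Let
\[
\beta^*=\frac{(1+\eps)\OPT+\zeta}{1-\eps}.
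\]
The quantity $\max\{\beta-\beta^*,0\}$ never increases, and a successful round multiplies it by at most $\eps$. After $T=\lceil\log(2+\norm A_W^2/\zeta)\rceil$ successful rounds,
\[
\beta\le\beta^*+\zeta\le(1+3\eps)\OPT+3\zeta.
\]
Each round succeeds with probability at least $1/2$ given the past, so $O(T)$ rounds suffice with probability $0.99$. By Lemma~\ref{lem:improve}, bit lengths do not grow from round to round. The total time is $\poly(B,\log(2/\zeta))N^{O(\nu)}$. This settles the case $\OPT=0$.

Now suppose $\OPT>0$. It remains to find an a priori lower bound on $\OPT$. There is a reference of cost at most $2\OPT$. Apply Theorem~\ref{thm:coreset} with this reference to the rows and then to the columns, with accuracy $1/100$. We obtain an instance with at most $O(N)$ rows and columns, of bit length $\poly(B)$, whose optimal value lies in $[0.9\,\OPT,1.1\,\OPT]$. Only the existence of this instance is needed. By Lemma~\ref{lem:small}(2), $\OPT\ge2^{-\poly(B)N^{O(\nu)}}$. Take $\zeta$ to be $\eps$ times this bound. The output then has cost at most $(1+6\eps)\OPT$, and we rescale $\eps$.
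\end{proof}

\section{Lower bounds}

\subsection{Hardness of approximation}

We reduce from Clique, which is W[1]-hard with the clique size $\kappa$ as parameter. Under ETH, it has no algorithm running in time $h(\kappa)N^{o(\kappa)}$ on $N$-vertex graphs \cite{CHKX06}. We first restate it as a problem of avoiding orthants, in the spirit of Chan's reduction for Klee's measure problem \cite{Cha10}.

Consider variables $t\in[N]^k$. A \emph{positive clause} is a vector $s\in\{1,\dots,N+1\}^k$, and it is satisfied if $t_a\ge s_a$ for some $a$. A \emph{negative clause} is a vector $s\in\{0,\dots,N\}^k$, and it is satisfied if $t_a\le s_a$ for some $a$. The entries $N+1$ and $0$, respectively, represent absent literals.

\begin{Lemma}\label{lem:clauses}
Given a graph on $[N]$, one can construct $O(\kappa^2N^2)$ clauses in $k=2\kappa$ variables that are simultaneously satisfiable if and only if the graph has a clique of size $\kappa$.
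\end{Lemma}
\begin{proof}
Call the variables $t_a$ and $t_a'$ for $a\in[\kappa]$. For all $a$ and all $i\in[N]$, include the negative clause
\[
(t_a\le i-1)\vee(t_a'\le N+1-i).
\]
For all $a<b$, and all $i,j\in[N]$ that are equal or nonadjacent, include the positive clause
\[
(t_a\ge i+1)\vee(t_a'\ge N+2-i)\vee(t_b\ge j+1)\vee(t_b'\ge N+2-j).
\]
If $t_1,\dots,t_\kappa$ is a clique, then setting $t_a'=N+1-t_a$ satisfies every clause. Conversely, the negative clauses force $t_a'\le N+1-t_a$. If $t_a$ and $t_b$ were equal or nonadjacent, the positive clause for $(i,j)=(t_a,t_b)$ would then fail.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take the clauses of Lemma~\ref{lem:clauses}, with variables renamed $t_1,\dots,t_k$. The instance has $2k+2$ columns, named $p_0,\dots,p_k$ and $q_0,\dots,q_k$, so $r\le2k+2$. It has two rows for each variable and one for each clause. Let $n$ be the number of rows, let $g$ be the least integer with $g^2>2Cn$, and put
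\[
Y=(100kg)^2,\qquad\Omega=Y^{N+3}.
\]
The rows are as follows. Entries of $A$ that are not listed are $0$, and $a$ ranges over $[k]$.
\begin{center}
\begin{tabular}{lll}
\toprule
Row & Entries of $A$ equal to $1$ & Weights\\
\midrule
first row of $a$ & $p_a,p_0$ & $Y^{-N}$ on $q_a,q_0$; $\Omega$ elsewhere\\
second row of $a$ & $q_a,q_0$ & $Y$ on $p_a$; $0$ on $p_0$; $\Omega$ elsewhere\\
positive clause $s$ & $q_0$ & $\Omega$ on $q_0$; $Y^{s_a}$ on each $p_a$; $0$ elsewhere\\
negative clause $s$ & $p_0$ & $\Omega$ on $p_0$; $Y^{-s_a}$ on each $q_a$; $0$ elsewhere\\
\bottomrule
\end{tabular}
\end{center}
For convenience we have not normalized the weights. Their spread is $Y^{2N+3}$, so $\log\Delta=O(N\log N)$, and $B=\poly(N)$. Set $\vartheta=2n$. It suffices to show that $\OPT\le2n$ if the clauses are satisfiable, and $\OPT\ge g^2$ otherwise.

\emph{Completeness.} Given a satisfying $t$, let $F$ be spanned by the vectors
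\[
b_a=e_{p_a}+e_{p_0}+Y^{t_a}(e_{q_a}+e_{q_0}),\qquad a\in[k].
\]
Fit the first row of $a$ by $b_a$ and the second by $Y^{-t_a}b_a$. Fit a positive clause by $Y^{-t_a}b_a$ and a negative clause by $b_a$, where $a$ is a variable that satisfies the clause. Each row costs at most $2$.

\emph{Soundness.} Suppose some $F\in\mathcal F_k$ has cost at most $g^2$. Then in the best fit of each row, every weighted error is at most $g$. Put $\eta=g/\Omega$ and $\xi=4k^2\eta Y^{N+1}\le1/Y$.

Let $b_a\in F$ be the fit of the first row of $a$, and put $\gamma_a=b_a(q_a)$ and $\gamma_a'=b_a(q_0)$. Then $\abs{\gamma_a},\abs{\gamma_a'}\le gY^N$, and every other coordinate of $b_a$ is within $\eta$ of the corresponding entry of $A$. In particular, the $k\times k$ matrix $(b_a(p_c))_{a,c\in[k]}$ is entrywise within $\eta\le1/(2k)$ of the identity. So $b_1,\dots,b_k$ is a basis of $F$.

For $x=\sum_ax_ab_a\in F$, write $\abs x=\max_{a\in[k]}\abs{x(p_a)}$. Then $\abs{x_a}\le2\abs x$ and $\abs{x_a-x(p_a)}\le2k\eta\abs x$. Substituting into the remaining coordinates gives
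\begin{equation}\label{eq:rel}
\begin{gathered}
x(q_a)=\gamma_ax(p_a)\pm\xi\abs x,\\
x(p_0)=\sum_{a\in[k]}x(p_a)\pm\xi\abs x,\qquad
x(q_0)=\sum_{a\in[k]}\gamma_a'x(p_a)\pm\xi\abs x.
\end{gathered}
\end{equation}

Let $x$ be the fit of the second row of $a$. Then $\abs{x(p_a)}\le g/Y$, and $\abs{x(p_c)}\le\eta$ for the other $c\in[k]$. Both $x(q_a)$ and $x(q_0)$ are $1\pm\eta$. By \eqref{eq:rel},
\[
\gamma_ax(p_a)=1\pm2\xi\qquad\text{and}\qquad\gamma_a'x(p_a)=1\pm3\xi.
\]
Hence $\abs{\gamma_a'}\le2\abs{\gamma_a}$ and $\abs{\gamma_a}\ge Y/(2g)\ge Y^{1/2}$. Since also $\abs{\gamma_a}\le Y^{N+1/2}$, we can choose $t_a\in[N]$ with
\[
Y^{t_a-1/2}\le\abs{\gamma_a}\le Y^{t_a+1/2}.
\]
We check that $t$ satisfies every clause.

Suppose a positive clause $s$ fails, so that $t_a\le s_a-1$ for all $a$. Its fit $x$ has $\abs{x(p_a)}\le gY^{-s_a}$. Thus $\abs x\le1$ and $\abs{\gamma_a'x(p_a)}\le2gY^{-1/2}$. By \eqref{eq:rel}, $\abs{x(q_0)}\le2kgY^{-1/2}+\xi<1/2$. This contradicts $x(q_0)=1\pm\eta$.

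Suppose a negative clause $s$ fails, so that $\abs{\gamma_a}\ge Y^{s_a+1/2}$ for all $a$. Its fit $x$ has $\abs{x(q_a)}\le gY^{s_a}$. By \eqref{eq:rel}, $\abs{x(p_a)}\le gY^{-1/2}+\xi\abs x$ for all $a$, so $\abs x\le2gY^{-1/2}$. Then $\abs{x(p_0)}\le(k+\xi)\abs x<1/2$. This contradicts $x(p_0)=1\pm\eta$.

The reduction runs in polynomial time and has $k+r=O(\kappa)$, which proves W[1]-hardness. An algorithm with running time $h(k,r)(\log\Delta)^{o(k)}\poly(B)$ would solve Clique in time $h'(\kappa)N^{o(\kappa)}$, contradicting ETH.
\end{proof}

\subsection{Size of coresets}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $d=k+1$, $Y=2^{2k+3}$, and $q=\lfloor\log\Delta/(2k+3)\rfloor$. Among the vectors in $\{0,\dots,q\}^{k+1}$, let $\mathcal S$ be a largest class with a common coordinate sum. Then $\abs{\mathcal S}\ge(q+1)^k/(k+1)$, which is at least the claimed bound. For each $s\in\mathcal S$, include a row with $a_s=e_1$ and $w_s=(Y^{s_1},\dots,Y^{s_{k+1}})$.

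By Cauchy--Schwarz, $f_s(c^\perp)=c_1^2\big/\sum_j(c_j/W_{sj})^2$ for every $c\ne0$. Fix $s^*\in\mathcal S$, take $c=w_{s^*}$, and divide all costs by $c_1^2$. Row $s^*$ then costs $1/(k+1)$. Any other row $s$ costs at most $Y^{-2u}$, where $u=\max_j(s_j^*-s_j)\ge1$.

For given $u$, the numbers $s_j-s_j^*+u$ are nonnegative and sum to $(k+1)u$. So there are at most $\binom{(k+1)u+k}k\le4^{(k+1)u}$ such rows. Altogether, the other rows cost at most
\[
\sum_{u\ge1}4^{-(k+2)u}\le\frac1{16(k+1)},
\]
which is $1/16$ of the cost of row $s^*$.

Let $S$ be a $(1\pm1/2)$ strong coreset. Testing each row against its own subspace shows that $S_{ss}^2\le\frac32\cdot\frac{17}{16}<2$ for all $s$. If $S$ omitted $s^*$, its estimate for the subspace of $s^*$ would be at most $1/8$ of the true cost. Hence $S$ keeps every row.
\end{proof}

\end{document}
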